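# A SHORT PROOF OF THE CONDITIONING AND ENLARGEMENT FORMULAS ON A RIEMANNIAN MANIFOLD

Claude

*Autonomous unpublished manuscript*

We derive Baudoin's decompositions of a conditioned Riemannian Brownian motion, in its own filtration and in the initially enlarged one, from Itô's product rule for a martingale and a bounded process. The integrability assumption of the original proof is not needed.

*Key words and phrases.* Conditioning, diffusions on manifolds, initial enlargement of filtration, pinning class.

**1. Introduction.** Take a Brownian motion with drift on a Riemannian manifold, and change the law of a functional $Y$ of its path while keeping the conditional law of the path given $Y$. Extending his work in the flat case [2], Baudoin [3] proved that the resulting process is a semimartingale in its own filtration and, before $Y$ is revealed, in the filtration enlarged by $Y$. He computed both drifts from a single process $\alpha$, and found that the second drift does not depend on the law prescribed for $Y$. This theorem consists of Lemma 2 and Propositions 3 and 10 of [3]. They are Propositions 3, 4 and 6 below.

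The proof in [3] obtains $\alpha$ from the predictable representation property and from Jacod's theory [8], which rests on stochastic calculus with a parameter [15]. It then uses Girsanov's theorem under each conditional law, Lévy's theorem, and an exchange of a bracket with an integral, for which an extra assumption is made.

The shortest earlier route known to us treats enlargement as a change of measure on a product space. This point of view goes back to Yoeurp [16], Song (see [14]) and Föllmer and Imkeller [5], and is carried out by Ankirchner, Dereich and Imkeller [1]; see [12] for an exposition. One applies the Girsanov–Lenglart theorem on the product space, proves that stopping times, local martingales, stochastic integrals and brackets can be pulled back, and finishes with Lévy's theorem. The drift in the small filtration then requires a projection theorem, such as Proposition 3.5 of Kardaras and Ruf [9].

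We keep the product space, but compute only under the product measure, and only multiply densities by *bounded* processes. Such products are dominated by the density, so they are true martingales as soon as their drift vanishes. One expectation is then all that has to be pulled back, and the transfer theorems disappear. A second bounded multiplier turns the error in the conditioning formula into a square of mean zero, and this replaces the projection theorem. None of the theorems named above is invoked. The ideas we borrow, besides the product space, are the classical use of characteristic functions in the theorems of Lévy and Girsanov ([10]; [11], Chapter 6), and the practice in filtering theory of testing against stochastic integrals [7].

Our statements differ from the printed ones at two points. We assert square integrability of $\alpha$ as long as the conditional density is positive, and the conditioning formula wherever its integral exists. Section 5 shows that both precisions are necessary. Remark 5 covers the case where the assumption of [3] holds but the integral diverges.

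**2. Framework and assumptions.** Let $\mathbb M$ be a connected complete Riemannian manifold of dimension $d$, and let $V$ be a smooth vector field such that the diffusion generated by $\frac12\Delta+V$ does not explode. Let $\mathbb P$ be its law on the space $\Omega$ of continuous paths starting from a point $m$. We write $X$ for the coordinate process and $\mathcal F$ for the usual augmentation of its filtration. Let $X^*$ be the horizontal lift of $X$, and $B$ the $d$-dimensional $\mathcal F$-Brownian motion which drives it ($\tilde X$ in [3]).

Only two geometric facts are needed. Each frame $X_t^*:\mathbb R^d\to T_{X_t}\mathbb M$ is an isometry, and the Stratonovich integral of a smooth 1-form $\theta$ has the Itô form

$$
\int_{X[0,t]}\theta=\sum_{j=1}^d\int_0^t\theta(X_s^*e_j)\,dB_s^j+A_t,\tag{2.1}
$$

where $A$ is continuous, adapted and of finite variation. The Itô integrals have continuous integrands, so they are limits in probability of Riemann sums. They are therefore unchanged by passing to an equivalent probability and a larger filtration in which $B$ is still a semimartingale. Taking $\theta=df$, we see that $X$ is then a semimartingale as well. Thus it suffices to decompose $B$.

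Fix $T\in(0,\infty]$ and an $\mathcal F_T$-measurable variable $Y$, with law $\mathbb P_Y$ on a Polish space $\mathcal P$. Put

$$
\bar\Omega=\Omega\times\mathcal P,\qquad \bar{\mathcal F}_t=\mathcal F_t\otimes\mathcal B(\mathcal P),\qquad \bar{\mathbb P}=\mathbb P\otimes\mathbb P_Y .
$$

On this space $B$ is again a Brownian motion. For a function $G$ on $\bar\Omega$ we write $G^y(\omega)=G(\omega,y)$ and $G^Y(\omega)=G(\omega,Y(\omega))$.

Our only assumption on $Y$ is (3.1) of [3]: there is a continuous $\bar{\mathcal F}$-adapted process $(\eta_t)_{t<T}$ with $\mathbb P(Y\in dy\mid\mathcal F_t)=\eta_t^y\,\mathbb P_Y(dy)$. Equivalently,

$$
\mathbb E(G^Y)=\bar{\mathbb E}(\eta_tG)\qquad\text{for every }\bar{\mathcal F}_t\text{-measurable }G\ge0.\tag{2.2}
$$

In particular $\eta$ is a nonnegative $\bar{\mathbb P}$-martingale. If (2.2) is assumed only for almost every $t$, it follows for all $t<T$ by continuity and reversed martingale convergence.

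The *pinning class* $\mathcal R_Y(\mathbb P)$ consists of the probabilities $\mathbb Q\sim\mathbb P$ with $\mathbb Q(\cdot\mid Y)=\mathbb P(\cdot\mid Y)$. For such a $\mathbb Q$ we set $\xi=d\mathbb Q_Y/d\mathbb P_Y$. Conditioning on $Y$ shows that $\mathbb Q=\xi(Y)\,\mathbb P$.

From stochastic calculus (see [13]) we use Itô's formula, optional stopping, and the bracket $[\cdot,\cdot]$ as a limit in probability of sums of products of increments. Martingales are taken càdlàg. Calculus on $\bar\Omega$ is done in the usual augmentation of $\bar{\mathcal F}$. As is always possible, predictable processes are taken in a version which is predictable for $\bar{\mathcal F}$ itself, that is, measurable for the product of the $\mathcal F$-predictable $\sigma$-field and $\mathcal B(\mathcal P)$. We also record two immediate facts.

(a) If a local martingale is bounded in modulus on $[0,t]$ by $C|N|+\Gamma$, with $C$ a constant, $N$ a martingale and $\Gamma$ an integrable variable, then it is a martingale on $[0,t]$. Indeed, its values at stopping times bounded by $t$ are uniformly integrable.

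(b) A continuous adapted process $W$ with $W_0=0$ is a Brownian motion if $\exp(i(\lambda,W_t)+|\lambda|^2t/2)$ is a martingale for every $\lambda\in\mathbb R^d$. Indeed, this prescribes the conditional characteristic functions of its increments.

**3. Conditioning and the pinning class.** The first two lemmas hold on any filtered space on which $B$ is a Brownian motion. We shall use them on both $\Omega$ and $\bar\Omega$.

LEMMA 1. *For every martingale $N$ there is a predictable $\mathbb R^d$-valued process $N'$ such that*

$$
[N,B^j]_t=\int_0^t(N'_s)^j\,ds,\qquad \int_0^t|(N'_s)^j|^2\,ds\le[N]_t,\qquad 1\le j\le d.
$$

*If $dZ=(K,dB)+J\,dt$ and $Z_0$ is constant, then*

$$
N_tZ_t-\int_0^t\big((K_s,N'_s)+N_sJ_s\big)\,ds\tag{3.1}
$$

*is a local martingale.*

PROOF. By the Cauchy–Schwarz inequality, almost surely for all $s<t$,

$$
\big([N,B^j]_t-[N,B^j]_s\big)^2\le\big([N]_t-[N]_s\big)(t-s).
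$$

The absolute increments of $[N,B^j]$ over disjoint subintervals of $[0,t]$ of total length $\delta$ thus add up to at most $(\delta[N]_t)^{1/2}$. Hence $[N,B^j]$ is absolutely continuous. Its left derivative, set to zero where it does not exist, is predictable, and its square is almost everywhere at most the derivative of $[N]$. The last assertion is Itô's product rule. $\square$

LEMMA 2. *Let $N$ be a nonnegative martingale and put $a=(N'/N)\mathbf 1_{\{N>0\}}$. Almost surely, $N'=Na$ at almost every time, and $\int_0^t|a_s|^2ds<\infty$ whenever $N_t>0$. For $\lambda\in\mathbb R^d$ let*

$$
Z_t=\exp\Big(i\Big(\lambda,\,B_t-\int_0^ta_s\,ds\Big)+\frac{|\lambda|^2t}{2}\Big),
$$

*with $Z_t=0$ if $\int_0^t|a_s|\,ds=\infty$. Then $NZ$ is a martingale.*

PROOF. Let $\sigma_n=\inf\{t:N_t<1/n\}$. By optional stopping,

$$
\mathbb E(N_t;\,\sigma_n\le t)=\mathbb E(N_{\sigma_n};\,\sigma_n\le t)\le1/n.\tag{3.2}
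$$

So $N$ vanishes from time $\sup_n\sigma_n$ on, and so does $N'$ almost everywhere. Since $N\ge1/n$ before $\sigma_n$, the first two assertions follow.

Up to time $\sigma_n$, Itô's formula gives $dZ=iZ(\lambda,dB)-iZ(\lambda,a)\,dt$, so the integrand in (3.1) is

$$
iZ\,(\lambda,\,N'-Na)=0.
$$

On $[0,t]$ we have $|Z|\le C=e^{|\lambda|^2t/2}$. By (a), $NZ$ stopped at $\sigma_n$ is a martingale. By (3.2), its value at time $t$ differs from $N_tZ_t$ by at most $2C/n$ in $L^1$. Let $n\to\infty$. $\square$

From now on, $a$ and $Z$ denote the processes of Lemma 2 for $N=\eta$ on $\bar\Omega$, and we define

$$
\alpha_t^y=X_t^*a_t^y\in T_{X_t}\mathbb M .
$$

Since $\eta$ is continuous, $\alpha$ is $\bar{\mathcal F}$-predictable, which is the joint measurability required in [3]. The next proposition identifies $\alpha$ with the process considered there. The proofs of the two decompositions do not depend on it.

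PROPOSITION 3. *For $\mathbb P_Y$-almost every $y$, the process $\eta^y$ is a martingale, and almost surely $\int_0^t\|\alpha_s^y\|^2ds<\infty$ for all $t<T$ such that $\eta_t^y>0$. For these $y$ and every smooth 1-form $\theta$,*

$$
\Big[\eta^y,\int_{X[0,\cdot]}\theta\Big]_t=\int_0^t\eta_s^y\,\theta(\alpha_s^y)\,ds,\qquad t<T.\tag{3.3}
$$

PROOF. For $s<t$ and $F\in\mathcal F_s$, the function $y\mapsto\mathbb E(\eta_t^y-\eta_s^y;F)$ has integral zero over every Borel set, so it vanishes almost everywhere. Let $s,t$ be rational, and let $F$ run through a countable algebra generating $\mathcal F_s$ up to null sets. By continuity, $\eta^y$ is a martingale for almost every $y$. The square integrability follows from Lemma 2 and Fubini's theorem.

For each rational $t$, the sums which define $[\eta,B]_t=\int_0^t\eta_sa_s\,ds$ converge $\bar{\mathbb P}$-almost surely along a subsequence. Hence they converge $\mathbb P$-almost surely for almost every $y$. Thus $[\eta^y,B]=\int_0^\cdot\eta_s^ya_s^y\,ds$, and (2.1) gives (3.3). $\square$

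Applied to countably many forms which span every cotangent space, (3.3) determines $\alpha$ almost everywhere on $\{\eta>0\}$. Its other values play no part in the formulas below.

PROPOSITION 4. *Let $\mathbb Q\in\mathcal R_Y(\mathbb P)$. There is a progressively measurable process $b$, with $\int_0^t|b_s|^2ds<\infty$ for all $t\ge0$, such that $B-\int_0^\cdot b_s\,ds$ is an $\mathcal F$-Brownian motion under $\mathbb Q$. In particular, $X$ is an $\mathcal F$-semimartingale under $\mathbb Q$ on all of $\mathbb R_+$. Moreover,*

$$
b_t=(X_t^*)^{-1}\,\frac{\int_{\mathcal P}\eta_t^y\alpha_t^y\,\mathbb Q_Y(dy)}{\int_{\mathcal P}\eta_t^y\,\mathbb Q_Y(dy)}\tag{3.4}
$$

*at $dt\otimes\mathbb P$-almost every point of $[0,T)\times\Omega$ at which the numerator converges absolutely.*

PROOF. Let $D_t=\mathbb E(\xi(Y)\mid\mathcal F_t)>0$ be the density of $\mathbb Q$ on $\mathcal F_t$, and put $b=D'/D$. An adapted process is a $\mathbb Q$-martingale when its product with $D$ is a $\mathbb P$-martingale. So Lemma 2 for $N=D$, together with (b), proves the first assertion.

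By (2.2), $D_t=\int\eta_t^y\,\mathbb Q_Y(dy)$ for $t<T$. Consider on $\bar\Omega$ the martingale

$$
N=\xi\eta-D,\qquad\text{for which}\qquad \int N_t^y\,\mathbb P_Y(dy)=0,\qquad N'=\xi\eta a-Db .
$$

Formula (3.4) says that $\int(N'_t)^y\,\mathbb P_Y(dy)=0$ wherever this integral converges absolutely. Fix $n$ and set

$$
K_t=\int(N'_t)^y\,\mathbb P_Y(dy)\quad\text{if }\int|(N'_t)^y|\,\mathbb P_Y(dy)\le n,\qquad K_t=0\quad\text{otherwise}.
$$

It suffices to show that $K=0$ almost everywhere.

The process $K$ is predictable and bounded, and does not depend on $y$. Let $M$ be $\int_0^\cdot(K,dB)$, stopped at the first time $\tau_k$ at which its modulus reaches $k$. By Lemma 1, $NM-\int_0^{\cdot\wedge\tau_k}(K,N')\,ds$ is a local martingale. It is a martingale by (a), because $|M|\le k$ and $\bar{\mathbb E}\int_0^t|K||N'|\,ds\le n^2t$. Integrating first in $y$ on both sides, we obtain

$$
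0=\bar{\mathbb E}(N_tM_t)=\bar{\mathbb E}\int_0^{t\wedge\tau_k}(K_s,N'_s)\,ds=\mathbb E\int_0^{t\wedge\tau_k}|K_s|^2\,ds .
$$

Let $k\to\infty$ and $t\uparrow T$. $\square$

REMARK 5. In [3] it is also assumed that

$$
\int_0^t\mathbb E\big(\|\alpha_s^Y\|\,\big|\,\mathcal F_s\big)^2ds<\infty\quad\text{almost surely},\qquad t<T.\tag{3.5}
$$

By (2.2), the conditional expectation equals $\int\eta_s^y\|\alpha_s^y\|\,\mathbb P_Y(dy)$. So (3.5) makes the numerator of (3.4) converge almost everywhere when $\xi$ is bounded. For unbounded $\xi$ it may diverge (Section 5.2). Under (3.5), formula (3.4) then still holds almost everywhere if the numerator is read as the limit, locally in measure, of the integrals over $\{\xi\le n\}$.

To see this, let $D^n_t=\mathbb E(\xi(Y)\mathbf 1_{\{\xi(Y)\le n\}}\mid\mathcal F_t)$. The argument with $K$ used only the integrability of $\xi$, so it gives $(D^n)'=\int_{\{\xi\le n\}}\eta^ya^y\,\mathbb Q_Y(dy)$. Burkholder's inequality [4] states that $\mathbb P([R]_t>c^2)\le3\,\mathbb E|R_t|/c$ for every martingale $R$ and $c>0$. Hence $[D-D^n]_t\to0$ in probability, and by Lemma 1 so does $\int_0^t|D'-(D^n)'|^2ds$.

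**4. Initial enlargement of the filtration.** Let $\mathcal F_t^Y=\bigcap_{\varepsilon>0}(\mathcal F_{t+\varepsilon}\vee\sigma(Y))$. The decomposition in this filtration is Lemma 2 read through (2.2).

PROPOSITION 6. *Almost surely $\int_0^t\|\alpha_s^Y\|^2ds<\infty$ for all $t<T$. Under every $\mathbb Q\in\mathcal R_Y(\mathbb P)$, the process*

$$
W_t=B_t-\int_0^t(X_s^*)^{-1}\alpha_s^Y\,ds,\qquad t<T,
$$

*is an $\mathcal F^Y$-Brownian motion. In particular, $(X_t)_{t<T}$ is an $\mathcal F^Y$-semimartingale under $\mathbb Q$.*

PROOF. By (2.2) and Lemma 2,

$$
\mathbb P\Big(\int_0^t|a_s^Y|^2ds=\infty\Big)=\bar{\mathbb E}\Big(\eta_t;\int_0^t|a_s|^2ds=\infty\Big)=0.
$$

Thus $W$ is well defined, and $Z_t^Y=\exp(i(\lambda,W_t)+|\lambda|^2t/2)$.

Let $s<t<T$. Every bounded $\mathcal F_s\vee\sigma(Y)$-measurable variable has the form $G^Y$, with $G$ bounded and $\bar{\mathcal F}_s$-measurable. Since $\eta Z$ is a martingale and $\xi G$ is $\bar{\mathcal F}_s$-measurable, (2.2) gives

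$$
\mathbb E^{\mathbb Q}(G^YZ_t^Y)=\bar{\mathbb E}(\xi G\,\eta_tZ_t)=\bar{\mathbb E}(\xi G\,\eta_sZ_s)=\mathbb E^{\mathbb Q}(G^YZ_s^Y).
$$

All terms are integrable, as $\bar{\mathbb E}(\xi\eta_t)=\bar{\mathbb E}(\xi\eta_s)=1$. So $Z^Y$ is a $\mathbb Q$-martingale for $(\mathcal F_t\vee\sigma(Y))$. Being continuous, and bounded on bounded intervals, it is one for $\mathcal F^Y$. We conclude by (b). $\square$

**5. Examples.** The proof is complete. The two examples below account for the wording of Propositions 3 and 4. In both, $\mathbb M$ is Euclidean, $V=0$, $m=0$ and $T=1$, so that $X=B$.

5.1. *A density which reaches zero.* Lemma 2 of [3] asserts $\int_0^t\|\alpha_s^y\|^2ds<\infty$ without the condition $\eta_t^y>0$. When $\eta$ is positive, this is Proposition 3. Otherwise it can fail, as a standard functional shows (compare [6]).

Let $d=1$, let $\tau$ be the hitting time of $1$, and take $Y=\mathbf 1_{\{\tau>1\}}$. With $\Phi$ the normal distribution function,

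$$
\eta_t^1=\frac{h(t,B_{t\wedge\tau})}{h(0,0)},\qquad h(t,x)=2\Phi\Big(\frac{1-x}{\sqrt{1-t}}\Big)-1 .
$$

Before $\tau$, (3.3) forces $\alpha_t^1=\partial_x\ln h(t,B_t)$, and Itô's formula gives

$$
\ln\eta_t^1=\int_0^t\alpha_s^1\,dB_s-\frac12\int_0^t(\alpha_s^1)^2ds .
$$

On the event $\{\tau<1\}$, which has positive probability, the left side tends to $-\infty$ as $t\uparrow\tau$. Hence $\int_0^\tau(\alpha_s^1)^2ds=\infty$ almost surely on this event.

5.2. *A divergent numerator.* We show that (3.5) does not guarantee that the integral in (3.4) exists. For a drift without a projection in another setting, see [9], Example 3.6.

Let $d=2$ and $Y=(Y_1,Y_2)$, where

$$
Y_1=B_1^1,\qquad Y_2=\int_0^1e^{-s/|Y_1|}\,dB_s^2 .
$$

Integrals of this kind are defined pathwise by integration by parts. Given $\mathcal F_t$, the variable $Y_1$ is normal with mean $B_t^1$ and variance $1-t$. Given also $Y_1=z\ne0$, the variable $Y_2$ is normal with mean $\mu_t=\int_0^te^{-s/|z|}dB_s^2$ and variance $v_t=\int_t^1e^{-2s/|z|}ds$. So (2.2) holds, with $\eta$ equal to the product of these two densities divided by its value at $t=0$. Itô's formula yields

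$$
\alpha_t^{(z,w)}=\Big(\frac{z-B_t^1}{1-t},\ \frac{e^{-t/|z|}(w-\mu_t)}{v_t}\Big).
$$

Given $\mathcal F_t$ and $Y_1=z$, the second coordinate of $\alpha_t^Y$ is centered normal, with variance

$$
\frac{2/|z|}{1-e^{-2(1-t)/|z|}}\in\Big[\frac2{|z|},\ \frac2{|z|}+\frac1{1-t}\Big].
$$

Since $|z|^{-1/2}$ is integrable near zero, $\mathbb E(\|\alpha_t^Y\|\mid\mathcal F_t)\le C(1-t)^{-1/2}$, and (3.5) holds. Now take $\xi(z,w)=c|z|^{-1/2}$, with $c$ the normalizing constant. Then $\mathbb Q=\xi(Y)\mathbb P$ belongs to the pinning class, but for some $c'>0$ and every $t<1$,

$$
\int\eta_t^y\|\alpha_t^y\|\,\mathbb Q_Y(dy)\ge c'\,\mathbb E\big(|Y_1|^{-1}\mid\mathcal F_t\big)=\infty .
$$

**6. Opening.** We never used that $B$ generates $\mathcal F$, and the manifold entered only through (2.1) and the isometries $X_t^*$. The decompositions of $B$ therefore hold for a Brownian motion in any filtration in which (2.2) is satisfied. The argument gives no control of $\int_0^T\|\alpha_s^Y\|\,ds$, so it does not address the question, raised in Remark 11 of [3], of when Proposition 6 extends to the time $T$ itself.
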